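\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=2cm,includeheadfoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}
\newcommand{\imp}[2]{\textnormal{(#1) $\Longrightarrow$ (#2).}}
\newcommand{\eqv}[2]{\textnormal{(#1) $\Longleftrightarrow$ (#2).}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{A short proof of the topometric Effros theorem}
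\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of a theorem of Ben Yaacov and Melleray on Polish groups acting on adequate Polish topometric spaces, which identifies the points whose metric orbit closure is co-meagre and says when there are any.
  The original back-and-forth argument, and the auxiliary distance on which it is built, are avoided by observing that thickened pieces of the orbit are nearly open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{Polish topometric space} $(X,\tau,\rho)$ consists of a Polish topology $\tau$ on $X$, together with a distance $\rho$ that is lower semi-continuous for $\tau$ and induces a finer topology.
The example to keep in mind is the automorphism group of a separable metric structure, with the topology of pointwise convergence and the distance of uniform convergence.
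When a Polish group $G$ acts on such a space, a point $x$ is called \emph{metrically generic} if the $\rho$-closure $\overline{Gx}^\rho$ of its orbit is co-meagre.
Ben Yaacov, Berenstein and Melleray \cite{BBM} showed that such points are a useful substitute for co-meagre orbits, and that they can be found in actions all of whose orbits are meagre.

In the classical setting, co-meagre orbits are described by the theorem of Effros \cite{Effros}, and their existence is decided by a criterion of Rosendal (see \cite[Proposition~3.2]{BMT}).
Ben Yaacov and Melleray obtained a first topometric counterpart of the former in \cite[Theorem~5.2]{Grey}, for spaces that are \emph{adequate} (Definition~\ref{dfn:Thickening}).
In \cite{BM} they weakened the condition on the point, and extended Rosendal's criterion as well.
This note gives a simpler proof of their result, which reads as follows (the notation is explained in Section~\ref{sec:Adequate}).

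\begin{thm*}[see Theorems~\ref{thm:Effros} and~\ref{thm:Existence} below]
  Consider a continuous, isometric and topologically transitive action of a Polish group $G$ on an adequate Polish topometric space $(X,\tau,\rho)$.
  \begin{itemize}
  \item The metrically generic points are exactly those $x \in X$ such that $(Ux)_{\rho<\varepsilon}$ is somewhere-dense whenever $U \ni 1$ is open and $\varepsilon > 0$.
  \item Such points exist exactly when the following holds: given a neighbourhood $V$ of $1$ and $\varepsilon > 0$, every non-empty open $U \subseteq X$ contains a non-empty open $U'$ such that $\rho(VW_1,W_2) \le \varepsilon$ for all non-empty open $W_1,W_2 \subseteq U'$.
  \end{itemize}
\end{thm*}

The difficulty lies in showing that the condition in the first item is sufficient.
The proof in \cite{BM}, the only one of which we are aware, combines $\rho$ and a norm on $G$ into an auxiliary distance.
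With its help, the points satisfying the condition are shown to form a co-meagre set, provided that there is one.
Any two of them are then matched by a back-and-forth construction, in which the radius changes at each step and products in $G$ must be controlled on both sides.

We work with the single point $x$ instead.
A translation shows that every set $(Ux)_{\rho<\varepsilon}$, with $U \subseteq G$ open, lies in the interior of its own closure (Lemma~\ref{lem:NearlyOpen}).
Since nothing is lost in the radius, $\varepsilon$ can then stay fixed, and the group law plays no further part.
For $y$ outside countably many boundaries of open sets, one just shrinks $U$ to a point $g$ while keeping $y$ in the closure of $(Ux)_{\rho<\varepsilon}$, and obtains $\rho(gx,y) \le \varepsilon$ (Lemma~\ref{lem:Shrinking}).
The first item is thus proved without the existence criterion, which follows in a few lines.
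We use nothing beyond the Baire category theorem.

\section{Adequate distance and nearly open sets}
\label{sec:Adequate}

Distances take their values in $[0,\infty]$, and spaces are non-empty.

\begin{conv}
  Throughout, $(X,\tau,\rho)$ is a Polish topometric space.
  Topological terms refer to $\tau$, as do the closure $\overline{A}$ and the interior $A^\circ$.
  The closure of $A$ for the distance is written $\overline{A}^\rho$, and $\rho(A,B)$ stands for $\inf \{ \rho(a,b) : a \in A, \ b \in B \}$.
\end{conv}

\begin{dfn}
  \label{dfn:Thickening}
  Let $A \subseteq X$ and $r > 0$.
  \begin{enumerate}
  \item The \emph{thickenings} of $A$ are $(A)_{\rho<r} = \{ y : \rho(A,y) < r \}$ and $(A)_{\rho \le r} = \{ y : \rho(A,y) \le r \}$.
  \item The space $X$ is \emph{adequate} if $(O)_{\rho<s}$ is open whenever $O$ is open and $s > 0$.
  \item The set $A$ is \emph{nearly open} if $A \subseteq \overline{A}^\circ$.
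  \end{enumerate}
\end{dfn}

The operation $A \mapsto (A)_{\rho<r}$ commutes with unions and with bijective isometries, and $\bigl( (A)_{\rho<r} \bigr)_{\rho<s} \subseteq (A)_{\rho<r+s}$.
Moreover, $(A)_{\rho<r}$ meets $B$ if and only if $\rho(A,B) < r$, if and only if $A$ meets $(B)_{\rho<r}$.
Recall also that the boundary $\overline{O} \setminus O$ of an open set $O$ is nowhere dense.

We need two lemmas, neither of which involves a group.
The first is the opening observation of \cite[Lemma~2.9]{BM}, and we include its proof.

\begin{lem}
  \label{lem:Closure}
  If $X$ is adequate, then $(\overline{A})_{\rho<r} \subseteq \overline{(A)_{\rho<r}}$ for all $A \subseteq X$ and $r > 0$.
\end{lem}
\begin{proof}
  Let $O$ be an open set that meets $(\overline{A})_{\rho<r}$.
  The open set $(O)_{\rho<r}$ meets $\overline{A}$, hence $A$, so $O$ meets $(A)_{\rho<r}$.
\end{proof}

\begin{lem}
  \label{lem:Shrinking}
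  Let $Z$ be a Polish space, $f \colon Z \to X$ a continuous map, and $\varepsilon > 0$.
  Assume that $(fU)_{\rho<\varepsilon}$ is nearly open for every open $U \subseteq Z$.
  Then $\overline{(fZ)_{\rho<\varepsilon}} \setminus (fZ)_{\rho \le \varepsilon}$ is meagre in $X$.
\end{lem}
\begin{proof}
  Fix a complete compatible distance $d$ on $Z$ and a countable basis $\cB$ with $Z \in \cB$.
  For $U \in \cB$ and $n \ge 1$, let $\cB(U,n)$ consist of those $V \in \cB$ that are contained in $U$ and have $d$-diameter at most $1/n$, and let
  \begin{gather*}
    F(U) = \overline{(fU)_{\rho<\varepsilon}},
    \qquad
    O(U,n) = \bigcup_{V \in \cB(U,n)} F(V)^\circ.
  \end{gather*}
  Since $\cB(U,n)$ covers $U$, and $(fV)_{\rho<\varepsilon} \subseteq F(V)^\circ$ by hypothesis, we have $(fU)_{\rho<\varepsilon} \subseteq O(U,n)$.
  Therefore $F(U) \subseteq \overline{O(U,n)}$.

  Let $y \in F(Z)$ lie outside the boundaries of the countably many open sets $O(U,n)$.
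  It is enough to show that $y \in (fZ)_{\rho \le \varepsilon}$.
  Whenever $y \in F(U)$ and $n \ge 1$, we have $y \in O(U,n)$, so $y \in F(V)$ for some $V \in \cB(U,n)$.
  Starting from $U_0 = Z$, we may thus choose $U_n \in \cB(U_{n-1},n)$ such that $y \in F(U_n)$ for all $n$.
  By definition of $F(U_n)$, there are $z_n \in U_n$ and $y_n \in X$ such that $\rho(fz_n,y_n) < \varepsilon$ and $y_n \to y$.
  The sequence $(z_n)$ is Cauchy for $d$, so it has a limit $z$.
  Then $fz_n \to fz$, and $\rho(fz,y) \le \varepsilon$ by lower semi-continuity.
\end{proof}

\begin{rmk}
  This way of shrinking open sets around a generic point is classical.
  It underlies Nikodym's theorem that the Suslin operation preserves the Baire property (see \cite[\S 29]{Kechris}), and Lemma~\ref{lem:Shrinking} is an elementary instance of the selection theorems of \v{C}oban, Kenderov and Revalski \cite{CKR} for lower demicontinuous set-valued maps.
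  The new point is that it applies to thickened orbits.
\end{rmk}

\section{Topometric group action and generic points}

In this section $X$ is adequate, and $G$ is a Polish group acting on it continuously for $\tau$ and by isometries for $\rho$.
The action is \emph{topologically transitive} when $GO$ is dense for each non-empty open $O \subseteq X$.
In that case, the only invariant closed set with non-empty interior is $X$.

The translation in the next proof is the usual first step towards the Effros theorem (see, e.g., \cite{Ancel}), and a version of the lemma at the point $x$ itself appears in \cite[Lemma~2.9]{BM}.
What matters here is that it holds at every point of the thickening, with the same radius.

\begin{lem}
  \label{lem:NearlyOpen}
  Let $x \in X$, and assume that $(Vx)_{\rho<\delta}$ is somewhere-dense for all open $V \ni 1$ and $\delta > 0$.
  Then $(Ux)_{\rho<\varepsilon}$ is nearly open for all open $U \subseteq G$ and $\varepsilon > 0$.
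\end{lem}
\begin{proof}
  Let $y \in (Ux)_{\rho<\varepsilon}$.
  Choose $g \in U$ and $\delta > 0$ with $\rho(gx,y) < \varepsilon - 2\delta$, and an open $V \ni 1$ with $gV^{-1}V \subseteq U$.
  By assumption, there is a non-empty open $W \subseteq \overline{(Vx)_{\rho<\delta}}$.
  It meets $(Vx)_{\rho<\delta}$, so $\rho(vx,W) < \delta$ for some $v \in V$.
  Translating by $gv^{-1}$, we obtain an open set $W' = gv^{-1}W$ such that $\rho(gx,W') < \delta$ and $W' \subseteq \overline{(Ux)_{\rho<\delta}}$.
  By the triangle inequality and Lemma~\ref{lem:Closure},
  \begin{gather*}
    y \in (W')_{\rho<\varepsilon-\delta}
    \subseteq \Bigl( \overline{(Ux)_{\rho<\delta}} \Bigr)_{\rho<\varepsilon-\delta}
    \subseteq \overline{(Ux)_{\rho<\varepsilon}}.
  \end{gather*}
  Since $(W')_{\rho<\varepsilon-\delta}$ is open by adequacy, $y \in \overline{(Ux)_{\rho<\varepsilon}}^\circ$.
\end{proof}

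The characterisation of metrically generic points \cite[Theorem~3.7]{BM} follows, with one additional condition.

\begin{thm}
  \label{thm:Effros}
  Assume that the action is topologically transitive, and let $x \in X$.
  The following are equivalent:
  \begin{enumerate}
  \item The set $\overline{Gx}^\rho$ is co-meagre.
  \item For all $\varepsilon > 0$, the set $(Gx)_{\rho<\varepsilon}$ is non-meagre.
  \item For all open $U \ni 1$ and $\varepsilon > 0$, the set $(Ux)_{\rho<\varepsilon}$ is somewhere-dense.
  \item For all open $U \subseteq G$ and $\varepsilon > 0$, the set $(Ux)_{\rho<\varepsilon}$ is nearly open.
  \item For all open $U \ni 1$ and $\varepsilon > 0$, we have $x \in \overline{(Ux)_{\rho<\varepsilon}}^\circ$.
  \end{enumerate}
\end{thm}
\begin{proof}
  \imp{i}{ii}
  Because $\overline{Gx}^\rho \subseteq (Gx)_{\rho<\varepsilon}$.

  \imp{ii}{iii}
  Countably many left translates of $U$ cover $G$, so countably many translates of $(Ux)_{\rho<\varepsilon}$ cover $(Gx)_{\rho<\varepsilon}$.
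  They cannot be nowhere dense.

  \imp{iii}{iv}
  By Lemma~\ref{lem:NearlyOpen}.

  \imp{iv}{i}
  Let $\varepsilon > 0$.
  The invariant closed set $\overline{(Gx)_{\rho<\varepsilon}}$ has $x$ in its interior, so it is all of $X$.
  By Lemma~\ref{lem:Shrinking}, applied to the map $g \mapsto gx$, the set $(Gx)_{\rho \le \varepsilon}$ is co-meagre.
  Hence so is $\overline{Gx}^\rho = \bigcap_{n \ge 1} (Gx)_{\rho \le 1/n}$.

  Finally, (iv) $\Longrightarrow$ (v) $\Longrightarrow$ (iii) is clear.
\end{proof}

We turn to the existence criterion \cite[Theorem~3.9]{BM}.
As in that paper, the argument is modelled on Rosendal's, for which see \cite[Proposition~3.2]{BMT}.

\begin{dfn}
  Let $V$ be a neighbourhood of $1$ and $\varepsilon > 0$.
  An open set $W \subseteq X$ is \emph{$(V,\varepsilon)$-small} if $\rho(VW_1,W_2) < \varepsilon$ for all non-empty open $W_1,W_2 \subseteq W$.
\end{dfn}

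Smallness is preserved when $W$ is replaced with an open subset, and when $V$ or $\varepsilon$ is enlarged.

\begin{thm}
  \label{thm:Existence}
  Assume that the action is topologically transitive.
  The following are equivalent:
  \begin{enumerate}
  \item Some point of $X$ is metrically generic.
  \item For every neighbourhood $V$ of $1$ and $\varepsilon > 0$, the $(V,\varepsilon)$-small open sets have dense union.
  \item For every neighbourhood $V$ of $1$ and $\varepsilon > 0$, each non-empty open $U \subseteq X$ contains a non-empty open $U'$ such that $\rho(VW_1,W_2) \le \varepsilon$ for all non-empty open $W_1,W_2 \subseteq U'$.
  \end{enumerate}
\end{thm}
\begin{proof}
  \imp{i}{ii}
  Let $x$ be metrically generic, and choose an open $V_0 \ni 1$ with $V_0 V_0^{-1} \subseteq V$.
  By Theorem~\ref{thm:Effros}(iv), the open sets $W_g = \overline{(V_0 g x)_{\rho<\varepsilon/2}}^\circ$, for $g \in G$, cover the dense set $(Gx)_{\rho<\varepsilon/2}$.
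  Each of them is $(V,\varepsilon)$-small.
  Indeed, if $W_1,W_2 \subseteq W_g$ are open and non-empty, then there are $v_1,v_2 \in V_0$ with $\rho(v_i g x,W_i) < \varepsilon/2$, and the point $v_2 g x$ witnesses that $\rho(v_2 v_1^{-1} W_1,W_2) < \varepsilon$.

  \imp{ii}{i}
  Fix a symmetric open $V \ni 1$ and $\varepsilon > 0$.
  Let $\{O_k\}$ be a countable basis of $X$ consisting of non-empty sets, and let $P_k = (VO_k)_{\rho<\varepsilon}$, which is open by adequacy.
  Co-meagrely many points $x$ belong to some $(V,\varepsilon)$-small open set $W$ and lie outside the boundaries of all the $P_k$.
  Consider such $x$ and $W$.
  If $O_k \subseteq W$, then $P_k$ is dense in $W$ by smallness, so $x \in \overline{P_k}$, and hence $x \in P_k$.
  As $V$ is symmetric and acts by isometries, this means that $(Vx)_{\rho<\varepsilon}$ meets $O_k$.
  Thus $(Vx)_{\rho<\varepsilon}$ is dense in $W$.

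  Now let $V$ run through a countable basis of symmetric open neighbourhoods of $1$, and $\varepsilon$ through the numbers $1/n$.
  The resulting co-meagre sets have a common point, and it satisfies Theorem~\ref{thm:Effros}(iii).

  \eqv{ii}{iii}
  Open subsets of small sets are small, and since $\varepsilon$ is arbitrary, it makes no difference whether the inequality is strict.
\end{proof}

\begin{rmk}
  In \cite{BM}, condition (ii) is phrased using the auxiliary distance $\rho'$ associated with a compatible norm on $G$.
  The sets called $(\rho',\varepsilon)$-small there are the $(V,\varepsilon)$-small ones for $V = \{ g : \|g\| < \varepsilon \}$.
  These balls form a basis at $1$, so the two formulations agree.
\end{rmk}

We end with a word on the hypotheses.
Lower semi-continuity was used only in the last line of the proof of Lemma~\ref{lem:Shrinking}.
At no point did we need $\rho$ to refine $\tau$, or to separate points.
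Theorems~\ref{thm:Effros} and~\ref{thm:Existence} therefore hold for every invariant, adequate, lower semi-continuous pseudo-distance on a topologically transitive Polish $G$-space.

\end{document}
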